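\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\baselineskip=15pt

\title[Fundamental group scheme and flat descent]{The fundamental
group scheme of an ample hypersurface by flat descent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $D$ be a smooth ample hypersurface of large degree in a smooth
projective variety $X$. Biswas and Holla proved that the fundamental
group scheme of $D$ maps onto that of $X$ if $\dim X\geq 2$, and maps
isomorphically if $\dim X\geq 3$. We give a short proof. A torsor on
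$D$ under a finite group scheme is described by one cocycle on a
finite flat covering, and the cocycle extends to $X$ because regular
functions do. No connections are used, and it is enough for $D$ to be
reduced.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, $X$ a connected smooth
projective variety over $k$, and $D\subset X$ an ample effective
divisor with a $k$--point $x_0$. Grothendieck's Lefschetz theorem says
that if $\dim X\geq 2$, then $D$ is connected and the homomorphism of
\'etale fundamental groups
$$
\pi_1(D,x_0)\,\longrightarrow\,\pi_1(X,x_0)
$$
is onto, and that this homomorphism is bijective if $\dim X\geq 3$
\cite[X, Th\'eor\`eme 3.10; XII, Corollaire 3.5]{Gr}.

Nori's fundamental group scheme $\pi(X,x_0)$ classifies torsors under
all finite group schemes, \'etale or not \cite{No1}, \cite{No2}. In
positive characteristic, Biswas and Holla showed that the analogue of
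Grothendieck's theorem for $\pi$ can fail \cite[Section 2]{BH}. They
also showed that it holds for smooth divisors of large degree
\cite[Theorem 1.1]{BH}. The purpose of this note is to give a simple
proof of that theorem, in the following slightly stronger form.

\begin{theorem}\label{main}
Let $L$ be an ample line bundle on $X$. For a reduced divisor
$D\in|L^{d}|$ and a point $x_0\in D(k)$, write
$$
\rho\,:\,\pi(D,x_0)\,\longrightarrow\,\pi(X,x_0)
$$
for the homomorphism given by the inclusion.
\begin{enumerate}
\item If $\dim X\geq 2$, then $\rho$ is faithfully flat whenever $d$
exceeds a constant $d_1(X,L)$.
\item If $\dim X\geq 3$, then $\rho$ is a closed immersion whenever
$d$ exceeds a constant $d_2(X,L)$. Hence it is an isomorphism when $d$
exceeds both constants.
\end{enumerate}
\end{theorem}

In characteristic zero this is Grothendieck's theorem, so from now on
$k$ has characteristic $p>0$.

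Two other proofs for smooth $D$ followed \cite{BH}. Mehta gave a
shorter argument for the local fundamental group scheme, and indicated
how to adapt it to $\pi$ \cite{Me}. Langer proved the theorem for the
larger S-fundamental group scheme, with numerical bounds, using
boundedness of semistable sheaves \cite[Section 10]{La}; Li and Tian
carried his result over to perfect fields \cite{LT}. In \cite{BH},
\cite{Me} and \cite{La}, the second part is obtained by undoing
Frobenius pullbacks one at a time. At each step a connection has to be
extended from $D$ to $X$, and its curvature and $p$--curvature must
vanish for Cartier descent to apply. Each of these tasks calls for
vanishing theorems for differential forms with values in a varying
vector bundle.

We replace this induction with a single flat descent. A torsor on $D$
under a finite group scheme $G$ becomes trivial on the full
scheme-theoretic preimage of $D$ in a suitable finite flat covering
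$Z\to X$. It is therefore given by a morphism to $G$ from the preimage
of $D$ in $Z\times_XZ$. As $G$ is affine, to extend this morphism we
only have to extend regular functions. What is needed is thus a
vanishing theorem for negative powers of $L$ on the fiber powers of
$Z$. As in \cite{BH}, we take Grothendieck's theorem and Nori's
construction as known. The other inputs are textbook facts, chiefly
Serre vanishing, Serre duality, the K\"unneth formula and flat
descent.

Several of the steps have earlier sources. Lemma \ref{step} is a
classical use of Frobenius, versions of which occur in all three
proofs above. The proof of the first part of the theorem is
essentially Mehta's, with a slope estimate as in
\cite[Section 9]{La}. Lemma \ref{kodaira} extends
\cite[Lemma 4.7]{BH}, by an induction modeled on Fujita's \cite{Fu}.
Controlling tensor products by resolving the diagonal is a device of
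Arapura \cite{Ar} and Totaro \cite[Section 3]{To}. Lifting through the
thickenings of a divisor goes back to \cite{Gr}, and fiber powers of a
flat covering appear in a Lefschetz theorem for Brauer groups in
\cite{KLS}. For Lefschetz theorems with commutative finite
coefficients, see \cite{CZ}. The contribution of this note is the
argument of Section \ref{sec.inj}, together with Proposition
\ref{powers}, which makes it work uniformly.

Section \ref{sec.tors} contains two lemmas on Frobenius. The two parts
of Theorem \ref{main} are Theorem \ref{surj} and Theorem \ref{inj},
and Section \ref{sec.van} supplies the vanishing used in the latter.
Effective constants are given in Theorem \ref{surj} and Remark
\ref{eff}.

\section{Torsors and the Frobenius morphism}\label{sec.tors}

Let $T$ be a reduced connected proper $k$--scheme with a $k$--point
$x_0$. We use two basic properties of $\pi(T,x_0)$ from
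\cite[Section 3]{No1}. Throughout, $G$ denotes a finite group scheme
over $k$, and $k[G]$ its coordinate ring.
\begin{itemize}
\item[(N1)] The group scheme $\pi(T,x_0)$ is the inverse limit of its
finite quotients. Homomorphisms $\phi:\pi(T,x_0)\to G$ correspond
bijectively to isomorphism classes of $G$--torsors $P\to T$ with a
$k$--point over $x_0$. This is compatible with pullback.
\item[(N2)] The representations of $\pi(T,x_0)$ form a full
subcategory of the vector bundles on $T$. If $P$ corresponds to
$\phi$, then the direct image of $\cO_P$ is given by the
representation $k[G]$. Its space of global sections is therefore
$k[G]^{\mathrm{im}(\phi)}$, whose dimension is the index of
$\mathrm{im}(\phi)$ in $G$.
\end{itemize}

We write $F_T$ for the absolute Frobenius of a scheme $T$, and $F$ for
$F_X$. If $f:Y\to X$ is finite \'etale, then the square formed by $f$,
$F_Y$ and $F$ is Cartesian, so
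\begin{equation}\label{bc}
F^*f_*V\,\cong\,f_*F_Y^*V
\end{equation}
for every vector bundle $V$ on $Y$.

Let $G^0$ be the identity component of $G$. A $G$--torsor $P$ over a
$k$--scheme $T$ factors as
\begin{equation}\label{factor}
P\,\stackrel{u}{\longrightarrow}\,Q\,:=\,P/G^0\,\longrightarrow\,T\,,
\end{equation}
where $u$ is a $G^0$--torsor and $Q\to T$ is a torsor under the finite
\'etale group $G/G^0$.

\begin{lemma}\label{lift}
For all large $m$, the morphism $F_Q^m:Q\to Q$ factors through $u$.
\end{lemma}

\begin{proof}
The augmentation ideal $I$ of $k[G^0]$ is nilpotent. Take $q=p^m$ with
$I^q=0$. Let $\Spec S\subset Q$ be an affine open subset and $\Spec R$
its preimage, so that $S=R^{G^0}$. The coaction sends $x\in R$ into
$x\otimes1+R\otimes I$, and hence sends $x^q$ to $x^q\otimes 1$. Thus
$x\mapsto x^q$ is a ring homomorphism $R\to S$. These homomorphisms
glue to a morphism $Q\to P$ whose composite with $u$ is $F_Q^m$.
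\end{proof}

Put $n=\dim X$. Since $X$ is smooth, there is an exact sequence of
vector bundles
\begin{equation}\label{B}
0\,\longrightarrow\,\cO_X\,\longrightarrow\,F_*\cO_X\,
\longrightarrow\,B\,\longrightarrow\,0\,,
\end{equation}
and the exterior derivative embeds $B$ in $F_*\Omega_X$.

\begin{lemma}\label{step}
Let $E$ be a vector bundle on $X$ such that the bundles $(F^j)^*E$ are
mutually isomorphic for large $j$. Let $0\leq i<n$ and $r>0$. If
$$
H^{i-1}(X,\,B\otimes(F^j)^*E\otimes L^{-p^jr})\,=\,0
$$
for all $j\geq0$, then $H^i(X,\,E\otimes L^{-r})=0$.
\end{lemma}

\begin{proof}
Put $E_j=(F^j)^*E\otimes L^{-p^jr}$, so that
$E_j\otimes F_*\cO_X=F_*E_{j+1}$. Tensoring Eqn.~\eqref{B} with $E_j$
shows that $H^i(X,E_j)\to H^i(X,E_{j+1})$ is injective for every $j$.
For large $j$ these groups are zero, by Serre duality and Serre
vanishing.
\end{proof}

\section{Surjectivity of the homomorphism}\label{sec.surj}

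Degrees and slopes are taken with respect to $L$, and
$\mu_{\max}(\Omega_X)$ is the largest slope of a nonzero subsheaf of
$\Omega_X$.

\begin{theorem}\label{surj}
Suppose that $n\geq2$. Let $D\in|L^d|$ be reduced, where $d$ is
positive and
$$
d\,>\,\frac{\mu_{\max}(\Omega_X)}{p\cdot\deg L}\,.
$$
Then $\rho$ is faithfully flat.
\end{theorem}

\begin{proof}
It is enough to show that $\pi(D,x_0)$ maps onto every finite quotient
$G$ of $\pi(X,x_0)$. Let $P\to X$ be the corresponding $G$--torsor,
and $E$ the direct image of $\cO_P$. By (N2), we have $h^0(X,E)=1$,
and we must show that $h^0(D,E|_D)=1$. This will follow from
\begin{equation}\label{h1}
H^1(X,\,E\otimes L^{-d})\,=\,0\,.
\end{equation}

Let $u:P\to Q$ and $f:Q\to X$ be as in Eqn.~\eqref{factor}. As $u$ is
a torsor, the bundle $u^*u_*\cO_P$ is trivial, say of rank $s$. By
Lemma \ref{lift} and Eqn.~\eqref{bc},
$$
(F^m)^*E\,\cong\,f_*(F_Q^m)^*u_*\cO_P\,\cong\,(f_*\cO_Q)^{\oplus s}
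$$
for all large $m$. So $E$ is a bundle of the kind considered in Lemma
\ref{step}. Moreover $f^*(F^m)^*E$ is trivial, because $f$ is a
torsor. Every torsionfree quotient of any $(F^j)^*E^\vee$ is thus
globally generated after pullback by $F^m\circ f$, and so has
nonnegative degree.

If Eqn.~\eqref{h1} fails, then by Lemma \ref{step} some
$B\otimes(F^j)^*E\otimes L^{-p^jd}$ has a nonzero section. Since
$B\subset F_*\Omega_X$, adjunction gives a nonzero homomorphism
$$
(F^{j+1})^*E^\vee\otimes L^{p^{j+1}d}\,\longrightarrow\,\Omega_X\,.
$$
Its image has slope at least $pd\cdot\deg L>\mu_{\max}(\Omega_X)$,
which is impossible.
\end{proof}

The hypothesis in \cite[Theorem 3.5]{BH} is
$d>L_{\max}(\Omega_X)/\deg L$, where $L_{\max}(\Omega_X)$ is the limit
of the nondecreasing sequence $p^{-m}\mu_{\max}((F^m)^*\Omega_X)$. For
positive $d$ it implies the hypothesis of Theorem \ref{surj}.

\section{Two vanishing results}\label{sec.van}

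\begin{definition}
A morphism $g:Z\to X$ is an \emph{admissible covering} if
$g=f\circ F_Y^m$, where $f:Y\to X$ is a connected finite \'etale
covering and $m\geq0$. Here $Z$ is the scheme $Y$, regarded as a
$k$--scheme through $g$.
\end{definition}

Such a $g$ is finite, flat and surjective, and $H^0(Z,\cO_Z)=k$. The
identity of $X$ is admissible. We set
$$
Z_1=Z\,,\qquad Z_2=Z\times_XZ\,,\qquad Z_3=Z\times_XZ\times_XZ\,,
$$
and use the letter $L$ also for the pullback of $L$ to these schemes.

\begin{lemma}\label{kodaira}
There is an integer $a\geq0$, depending only on $X$ and $L$, such that
$H^i(Z,L^{-r})=0$ for all admissible coverings $Z$, all $i<n$ and all
$r>a$.
\end{lemma}

\begin{proof}
Resolve $B^\vee$ by direct sums of negative powers of $L$ and dualize.
This gives an exact sequence
\begin{equation}\label{resB}
0\,\longrightarrow\,B\,\longrightarrow\,C^0\,\longrightarrow\,C^1
\,\longrightarrow\,\cdots
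\end{equation}
in which $C^t$ is a finite direct sum of copies of some $L^{b_t}$. Let
$b=\max(0,b_0,\ldots,b_{n-2})$.

Let $f:Y\to X$ be finite \'etale, and put $W=f_*\cO_Y$. By
Eqn.~\eqref{bc} we have $F^*W\cong W$. We prove by induction on $i<n$
that
\begin{equation}\label{ind}
H^i(X,\,W\otimes L^{-r})\,=\,0\qquad\text{for all }r>ib\,.
\end{equation}
By Lemma \ref{step}, it suffices to show that
$H^{i-1}(X,B\otimes W\otimes L^{-s})=0$ for all $s>ib$. For $i=0$
there is nothing to check. For $i>0$, breaking Eqn.~\eqref{resB} into
short exact sequences reduces this to
$$
H^{i-1-t}(X,\,W\otimes L^{b_t-s})\,=\,0\qquad(0\leq t\leq i-1)\,.
$$
These hold by induction, because $s-b_t>(i-1)b$.

Finally, for $g=f\circ F_Y^m$ the group $H^i(Z,L^{-r})$ is
$H^i(X,W\otimes L^{-p^mr})$. By Eqn.~\eqref{ind} we may take
$a=(n-1)b$.
\end{proof}

\begin{proposition}\label{powers}
There is an integer $N\geq0$, depending only on $X$ and $L$, such that
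$$
H^i(Z_\ell,\,L^{-r})\,=\,0\qquad(\ell=1,2,3)
$$
for all admissible coverings $Z$, all $i<n$ and all $r>N$.
\end{proposition}

\begin{proof}
Let $K$ be the canonical bundle of $X$, and
$\delta:X\to X^3=X\times X\times X$ the diagonal. Since
$L^{\boxtimes3}$ is ample, there is an exact sequence
\begin{equation}\label{resD}
\cdots\,\longrightarrow\,R_1\,\longrightarrow\,R_0\,\longrightarrow\,
\delta_*K\,\longrightarrow\,0
\end{equation}
in which $R_t$ is a finite direct sum of copies of some
$(K\otimes L^{-c_t})^{\boxtimes3}$. Let
$c=\max(0,c_0,\ldots,c_{3n-1})$ and $N=3(a+c)+2$.

Given $r>N$, write $r=r_1+r_2+r_3$ with each $r_\nu>a+c$. Put
$A_\nu=g_*\cO_Z$ for $\nu\leq\ell$, and $A_\nu=\cO_X$ for $\nu>\ell$.
Then $A=A_1\otimes A_2\otimes A_3$ is the direct image of
$\cO_{Z_\ell}$ on $X$. Consider the vector bundle
$$
V\,=\,(A_1^\vee\otimes L^{r_1})\boxtimes(A_2^\vee\otimes L^{r_2})
\boxtimes(A_3^\vee\otimes L^{r_3})
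$$
on $X^3$. Let $t<3n$. By Lemma \ref{kodaira} and Serre duality, the
bundles $K\otimes A_\nu^\vee\otimes L^{r_\nu-c_t}$ have no higher
cohomology. By the K\"unneth formula, neither does $R_t\otimes V$.

Now tensor Eqn.~\eqref{resD} with $V$ and break it into short exact
sequences. For $j>0$, the first $3n$ connecting homomorphisms embed
$$
H^j(X^3,\,\delta_*K\otimes V)\,=\,H^j(X,\,K\otimes A^\vee\otimes L^r)
$$
in a cohomology group of degree $j+3n>\dim X^3$, which is zero. By
Serre duality, $H^i(X,A\otimes L^{-r})=0$ for all $i<n$.
\end{proof}

\section{Injectivity of the homomorphism}\label{sec.inj}

Let $N\geq0$ be any integer with the property stated in Proposition
\ref{powers}.

\begin{theorem}\label{inj}
Suppose that $n\geq3$, and let $D\in|L^d|$ with $d>N$. Every torsor on
$D$ under a finite group scheme $G$ is the restriction of a
$G$--torsor on $X$. If $D$ is reduced, then $\rho$ is a closed
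immersion.
\end{theorem}

\begin{proof}
For an admissible covering $Z$, put $D_\ell=Z_\ell\times_XD$. Since
$Z_\ell$ is flat over $X$, the ideal sheaf of $D_\ell$ in $Z_\ell$ is
$L^{-d}$. Proposition \ref{powers}, for $i=0,1$, shows that
restriction is an isomorphism of $k$--algebras
\begin{equation}\label{fun}
H^0(Z_\ell,\cO_{Z_\ell})\,\stackrel{\sim}{\longrightarrow}\,
H^0(D_\ell,\cO_{D_\ell})\qquad(\ell=1,2,3)\,.
\end{equation}
In particular, $H^0(D_1,\cO_{D_1})=k$.

Let $P\to D$ be a $G$--torsor. We first choose the covering. By
Grothendieck's theorem, there is a connected finite \'etale covering
$f:Y\to X$ such that $D'=f^{-1}(D)$ is isomorphic over $D$ to a
connected component of $P/G^0$. By Lemma \ref{lift}, the morphism
$f\circ F_{D'}^m:D'\to D$ lifts to $P$ for some $m$. Take
$g=f\circ F_Y^m:Z\to X$. Then $D_1$ is the divisor $p^mD'$ of $Y$, and
the torsor $P_1=P\times_DD_1$ is trivial over the subscheme
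$D'\subset D_1$.

We claim that $P_1$ is trivial over all of $D_1$. For $j\geq1$, the
outer terms of the exact sequence
$$
H^1(Y,\,f^*L^{-jd})\,\longrightarrow\,H^1(D',\,\cO_{D'}(-jD'))\,
\longrightarrow\,H^2(Y,\,f^*L^{-(j+1)d})
$$
vanish, by Proposition \ref{powers} applied to $f$ and because
$n\geq3$. So the middle term vanishes. Let $E$ be the direct image of
$\cO_{P_1}$ on $D_1$. It is a vector bundle, and it is trivial on
$D'$. For $1\leq j<p^m$, the kernel of $E|_{(j+1)D'}\to E|_{jD'}$ is
therefore a direct sum of copies of $\cO_{D'}(-jD')$. Hence a basis of
$E|_{D'}$ lifts successively to $2D',3D',\ldots,p^mD'$, and $E$ is
trivial by Nakayama's lemma. As $H^0(D_1,\cO_{D_1})=k$, the evaluation
map
$$
H^0(D_1,E)\otimes_k\cO_{D_1}\,\longrightarrow\,E
$$
is then an isomorphism of algebras. In other words, $P_1$ is the
product of $D_1$ with a nonempty finite $k$--scheme. Any $k$--point of
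that scheme gives a section of $P_1$, which proves the claim.

It follows that $P$ is obtained from the trivial torsor on the finite
flat covering $D_1\to D$ by descent along a cocycle, that is, a
$k$--morphism $\gamma:D_2\to G$ with
\begin{equation}\label{coc}
\mathrm{pr}_{13}^*\gamma\,=\,\mathrm{pr}_{12}^*\gamma\cdot
\mathrm{pr}_{23}^*\gamma
\end{equation}
on $D_3$. Since $G$ is affine, a $k$--morphism $T\to G$ is the same as
a $k$--algebra homomorphism $k[G]\to H^0(T,\cO_T)$. By
Eqn.~\eqref{fun} for $\ell=2$, the morphism $\gamma$ extends to $Z_2$.
By Eqn.~\eqref{fun} for $\ell=3$, the extension satisfies
Eqn.~\eqref{coc} on $Z_3$. Flat descent along $g$ now gives a
$G$--torsor on $X$. Its restriction to $D$ has cocycle $\gamma$, and
so is isomorphic to $P$.

If $D$ is reduced, we conclude from (N1) that every homomorphism from
$\pi(D,x_0)$ to a finite group scheme factors through $\rho$. The
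coordinate ring of $\pi(D,x_0)$ is the union of those of its finite
quotients. Hence $\rho$ is surjective on coordinate rings, which means
that it is a closed immersion.
\end{proof}

The next statement is \cite[Corollary 5.2]{BH} when $D$ is smooth.
Bassan proves it for complete intersections of dimension at least two
that are regular in codimension two \cite[Theorem C]{Ba}.

\begin{corollary}
For $n\geq3$, every reduced hypersurface $D\subset\mathbb{P}^n_k$ has
trivial fundamental group scheme.
\end{corollary}

\begin{proof}
The fundamental group scheme of $\mathbb{P}^n_k$ is trivial
\cite[page 93]{No2}. In particular, its only admissible coverings are
the $F^m$. The monomials with all exponents less than $p^m$ and with
degree divisible by $p^m$ split $F^m_*\cO$ into line bundles $\cO(-j)$
with $j\geq0$. Its tensor powers have the same form. So Proposition
\ref{powers} holds for $L=\cO(1)$ with $N=0$, and Theorem \ref{inj}
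applies to $D$.
\end{proof}

\begin{remark}\label{eff}
The proof shows that in Theorem \ref{main} one can take
$$
d_2(X,L)\,=\,3(n-1)b+3c+2\,,
$$
where $b$ and $c$ are read off from the two fixed resolutions in
Eqn.~\eqref{resB} and Eqn.~\eqref{resD}. This constant is effective in
the same sense as that of \cite[Remark 5.3]{BH}. We do not claim that
it is smaller than that constant, or than Langer's.
\end{remark}

\begin{thebibliography}{KLS}

\bibitem[Ar]{Ar} D. Arapura, Partial regularity and amplitude,
\textit{Amer. J. Math.} \textbf{128} (2006), 1025--1056.

\bibitem[Ba]{Ba} G. Bassan, Finite group schemes as fundamental group
schemes of smooth projective varieties, arXiv:2608.27246.

\bibitem[BH]{BH} I. Biswas and Y. I. Holla, Comparison of fundamental
group schemes of a projective variety and an ample hypersurface,
\textit{J. Algebraic Geom.} \textbf{16} (2007), 547--597. Numbering as
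in arXiv:math/0603299.

\bibitem[CZ]{CZ} S. Cotner and B. Zavyalov, Lefschetz theorems in flat
cohomology and applications, arXiv:2204.06121.

\bibitem[Fu]{Fu} T. Fujita, Vanishing theorems for semipositive line
bundles, in \textit{Algebraic geometry (Tokyo/Kyoto, 1982)}, Lecture
Notes in Math. 1016, Springer, 1983, 519--528.

\bibitem[Gr]{Gr} A. Grothendieck, \textit{Cohomologie locale des
faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux
(SGA 2)}, North-Holland, Amsterdam, 1968.

\bibitem[KLS]{KLS} D. Krashen, M. Lieblich and M. Shin, Brauertsch
fields, arXiv:2305.06464.

\bibitem[La]{La} A. Langer, On the S-fundamental group scheme,
\textit{Ann. Inst. Fourier} \textbf{61} (2011), 2077--2119.

\bibitem[LT]{LT} L. Li and N. Tian, The Lefschetz type theorem for
fundamental group schemes, arXiv:2604.19546.

\bibitem[Me]{Me} V. B. Mehta, Some further remarks on the local
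fundamental group scheme, arXiv:1111.1074.

\bibitem[No1]{No1} M. V. Nori, On the representations of the
fundamental group, \textit{Compositio Math.} \textbf{33} (1976),
29--41.

\bibitem[No2]{No2} M. V. Nori, The fundamental group-scheme,
\textit{Proc. Indian Acad. Sci. Math. Sci.} \textbf{91} (1982),
73--122.

\bibitem[To]{To} B. Totaro, Line bundles with partially vanishing
cohomology, \textit{J. Eur. Math. Soc.} \textbf{15} (2013), 731--754.

\end{thebibliography}

\end{document}
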